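\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbf{R}}
\newcommand\bE{\mathbf{E}}
\newcommand\bF{\mathbf{F}}
\newcommand\bG{\mathbf{G}}
\newcommand\bT{\mathbf{T}}
\newcommand\bZ{\mathbf{Z}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cT{\mathcal{T}}
\newcommand\fm{\mathfrak{m}}
\newcommand\nn[1]{[\![#1]\!]}

\title{Finite Difference Schemes of Arbitrary Order for Degenerate Linear Stochastic Integro-Differential Equations}
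\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct finite difference schemes for linear stochastic integro-differential equations with gradient noise, random coefficients and arbitrary L\'evy measures. For any integers $1\le k\le r$ and sufficient regularity in space, they converge at the rate $h^r+\tau^{k/2}$. The equation may degenerate, the step sizes $h$ and $\tau$ are unrelated, and no regularity in time is assumed. Under the hypotheses for which Dareiotis and Leahy obtained $h+\tau^{1/2}$, the rate is $h^2+\tau$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $T>0$ and a filtered probability space $(\Omega,\cF,\bF,P)$ satisfying the usual conditions. Let $\pi_1,\pi_2$ be Borel measures on $\bR^d$ that integrate $|z|^2\wedge1$. The noise consists of independent $\bF$-Wiener processes $w^1,w^2,\ldots$ and a compensated $\bF$-Poisson random measure $q$ with intensity $\pi_2(dz)dt$. Our subject is the Cauchy problem
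\begin{equation}\label{eq:main}
\begin{split}
du_t&=\big((\cL_t+I)u_t+f_t\big)dt+\sum_{\varrho\ge1}(\cN^\varrho_tu_t+g^\varrho_t)dw^\varrho_t
+\int_{\bR^d}\big(\cI(z)u_{t-}+o_t(z)\big)q(dt,dz),\\
u_0&=\varphi,
\end{split}
\end{equation}
on $[0,T]\times\bR^d$. With $\partial_0$ standing for the identity, the operators are
\begin{gather*}
\cL_t\phi=\sum_{i,j=0}^da^{ij}_t\partial_{ij}\phi,\qquad
\cN^\varrho_t\phi=\sum_{i=0}^d\sigma^{i\varrho}_t\partial_i\phi,\qquad
\cI(z)\phi=\phi(\cdot+z)-\phi,\\
I\phi=\int_{\bR^d}\big(\phi(\cdot+z)-\phi-\mathbf 1_{|z|\le1}\,z\cdot\nabla\phi\big)\pi_1(dz).
\end{gather*}
The Zakai equation for a partially observed jump diffusion is the motivating example. Its coefficients are random when they depend on the observation, and it degenerates when some directions of the signal carry no unobserved Brownian noise. Solvability of degenerate equations of this type is studied in \cite{Da14,LM,GW}.

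Dareiotis and Leahy \cite{DL} analysed an explicit and an implicit-explicit finite difference scheme for \eqref{eq:main}. They assume strong stochastic parabolicity, $m>2+d/2$ derivatives in space, and H\"older continuity of order $1/2$ in time. Their Theorems 2.3 and 2.4 bound the root mean square of the maximal error on the grid by $N(h+\tau^{1/2})$. Dareiotis \cite{Da20} later allowed degeneracy for deterministic equations in dimension one, again with order one in space. We know of no better rate for a finite difference scheme for \eqref{eq:main}.

More is known when there are no jumps. Richardson extrapolation gives any order in space, in the non-degenerate case \cite{GK10} and in the degenerate case \cite{Gy14,GG,Ha}; it does not raise the order in time. The splitting-up method has order one in time if the split equations are solved exactly \cite{GK03}. Milstein schemes are analysed in \cite{JR,KK}, and with jumps in \cite{BL}, for noise coefficients that contain no derivative of the unknown. With gradient noise, stability becomes the main difficulty. For $du=\frac12u''dt+u'dw$, one step of the drift-implicit Milstein scheme multiplies the second moment of the Fourier mode $\xi$ by
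$$
\frac{1+y+y^2/2}{(1+y/2)^2}>1,\qquad y=\tau\xi^2>0 .
$$
Stability of implicit Milstein schemes with gradient noise is studied by Fourier analysis, for model equations, in \cite{Re,PV}.

In this paper we construct schemes whose root mean square error is at most
$$
N(h^r+\tau^{k/2}),\qquad 1\le k\le r .
$$
We need $m>r+d/2$ derivatives if the equation is non-degenerate, and $m>r+2+d/2$ if it degenerates. There is no relation between $h$ and $\tau$, and the coefficients and free terms are only predictable in time. Taking $r=k=2$ squares the error bound of \cite{DL} under weaker hypotheses. For $k\ge2$ the schemes use iterated stochastic integrals. We also give an Euler scheme which, like those of \cite{DL}, uses only samples of the data at the grid times and increments of the noise. Its rate is $h^r+\tau^{1/2}$, degenerate equations included, and the order $1/2$ cannot be improved with this information. Finally, the jumps may depend on $x$. To our knowledge, arbitrary order in time for finite difference schemes is new in this generality even without jumps.

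We do not try to reproduce the energy inequality of \eqref{eq:main} on the grid. Instead we regard the numerical solution as an exact solution of \eqref{eq:main} with perturbed free terms. The perturbation is bounded by $\eta=h^r+\tau^{k/2}$ times a high Sobolev norm of the numerical solution. After each step we apply an artificial viscosity whose size is the \emph{square} of this bound. It controls exactly that norm, and its own contribution to the error is again of order $\eta$.

Several ingredients are classical. Stabilisation by high order dissipation goes back to Kreiss \cite{Kr} and is the basis of Tadmor's spectral viscosity \cite{Ta}. The splines are those of Schoenberg \cite{Sc}, treated as in Strang and Fix \cite{SF}. The time step is a form of the stochastic Taylor expansion \cite{KP}. The energy inequality for $\cL$ and $\cN$ is due to Krylov and Rozovskii \cite{KR}. As in \cite{DL}, pointwise estimates come from estimates in Sobolev spaces on $\bR^d$.

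Section 2 contains the assumptions, the schemes and the main results. In Section 3 two test problems show that some stabilisation is needed and that the rates are sharp. Section 4 collects the auxiliary estimates, and Section 5 proves the theorems.

\section{Notation and the main results}

Let $H^l$ be the Sobolev space on $\bR^d$ with inner product $(\phi,\psi)_l=\sum_{|\gamma|\le l}(\partial^\gamma\phi,\partial^\gamma\psi)_{L_2}$ and norm $\|\cdot\|_l$. For $l>d/2$ we always take continuous versions. We write $H^l(U)$ for the space of pairs $\Psi=((\Psi^\varrho)_\varrho,\Psi(\cdot))$ with
$$
\|\Psi\|_l^2:=\sum_\varrho\|\Psi^\varrho\|_l^2+\int\|\Psi(z)\|_l^2\,\pi_2(dz)<\infty,
$$
and we abbreviate $\int\Psi\,dM=\sum_\varrho\int\Psi^\varrho dw^\varrho+\iint\Psi(z)q(dt,dz)$. Predictable versions of integrands are understood. Put
$$
A_t=\cL_t+I,\qquad B_t\phi=\big((\cN_t^\varrho\phi)_\varrho,\cI(\cdot)\phi\big),\qquad G_t=(g_t,o_t).
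$$
Then \eqref{eq:main} reads $du=(Au+f)dt+(Bu+G)dM$.

A parameter $\theta$ distinguishes the non-degenerate case, $\theta=1$, from the possibly degenerate case, $\theta=0$. Throughout, $\nu,r,k,m$ are integers with
\begin{equation}\label{eq:indices}
\nu>d/2,\qquad 1\le k\le r,\qquad m=\nu+r+2-2\theta .
\end{equation}
The error will be measured with $\nu$ derivatives. Let $K$ and $\varkappa$ be positive constants.

\begin{assumption}\label{as:coef}
For $0\le i,j\le d$, the real-valued $a^{ij}$ and the $\ell_2$-valued $\sigma^i$ are predictable random fields. Their derivatives in $x$, up to order $m$ for $a^{ij}$ and up to order $m+1-\theta$ for $\sigma^i$, are continuous in $x$ and bounded by $K$.
\end{assumption}

\begin{assumption}\label{as:par}
Let $\tilde a=(a^{ij}+a^{ji}-\sum_\varrho\sigma^{i\varrho}\sigma^{j\varrho})_{i,j=1}^d$. If $\theta=1$, then $\tilde a\ge\varkappa\,\mathrm{Id}$ for all $(\omega,t,x)$. If $\theta=0$, then there is a constant symmetric matrix $\mathfrak c$ such that $0\le\mathfrak c\le\tilde a$ for all $(\omega,t,x)$ and
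$$
\xi\cdot\mathfrak c\,\xi+\Xi(\xi)\ge-K\quad\text{for all }\xi\in\bR^d,\qquad\text{where }\
\Xi(\xi):=2\int(1-\cos\xi\cdot z)(\pi_1-\pi_2)(dz).
$$
\end{assumption}

The condition for $\theta=0$ holds with $\mathfrak c=0$ if $\tilde a\ge0$ and $\pi_2\le\pi_1$. After enlarging $K$, it also follows from the condition for $\theta=1$; see \eqref{eq:Xi}.

\begin{assumption}\label{as:data}
The initial value $\varphi$ is $\cF_0$-measurable, $f$ and $G$ are predictable, and
$$
\kappa^2:=\bE\|\varphi\|_m^2+\bE\int_0^T\big(\|f_t\|^2_{m-\theta}+\|G_t\|^2_{m+1-\theta}\big)dt<\infty .
$$
\end{assumption}

For $\theta=1$ these three assumptions are Assumptions 2.1 and 2.2 of \cite{DL}.

\begin{definition}
A solution of \eqref{eq:main} is an adapted c\`adl\`ag $H^0$-valued process $u$ with $\bE\int_0^T\|u_t\|_2^2dt<\infty$ such that, almost surely, the integral form of \eqref{eq:main} holds in $H^0$ for all $t\le T$.
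\end{definition}

The letter $N$ denotes constants that depend only on $d,m,K,\varkappa,\pi_1,\pi_2$, on $T$, and on the parameter $\mu$ introduced below.

\begin{theorem}\label{th:exist}
Under Assumptions \ref{as:coef}--\ref{as:data}, equation \eqref{eq:main} has a unique solution, and
\begin{equation}\label{eq:apriori}
\bE\sup_{t\le T}\|u_t\|_m^2+\theta\,\bE\int_0^T\|u_t\|_{m+1}^2dt\le N\kappa^2 .
\end{equation}
\end{theorem}

For $\theta=1$ this is \cite[Theorem 2.1]{DL}. For $\theta=0$ it is a variant of results in \cite{Da14,LM}, and we include a proof.

We now discretise in space. For $h\in(0,1]$ let $\bG_h=h\bZ^d$, and give $\ell_2(\bG_h)$ the norm $(h^d\sum_x|v(x)|^2)^{1/2}$. Set
$$
\delta_{h,i}v=\frac{v(\cdot+he_i)-v}{h},\qquad
\Delta_h=\sum_{i=1}^d\delta_{h,i}\delta_{-h,i},\qquad
\|v\|_{\nu,h}^2=\sum_{|\gamma|\le\nu}\|\delta_{h,1}^{\gamma_1}\cdots\delta_{h,d}^{\gamma_d}v\|^2_{\ell_2(\bG_h)} .
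$$
Let $n_0$ be the least integer with $2n_0\ge m+2$. Let $\mathsf P$ be the Taylor polynomial of degree $n_0-1$ at $0$ of $s\mapsto(\arcsin\sqrt s/\sqrt s)^{2n_0}$. Define $\chi$ on $\bR^d$ by
$$
\widetilde\chi(\omega):=\int\chi(x)e^{-i\omega\cdot x}dx=\prod_{j=1}^d\Big(\frac{\sin(\omega_j/2)}{\omega_j/2}\Big)^{2n_0}\mathsf P\big(\sin^2(\omega_j/2)\big).
$$
Thus $\chi$ is a finite combination of integer translates of a tensor product B-spline of degree $2n_0-1$. It is piecewise polynomial, compactly supported and of class $C^m$. The formula gives, for $\omega\in[-\pi,\pi]^d$ and $y\in\bZ^d\setminus\{0\}$,
\begin{equation}\label{eq:SF}
|\widetilde\chi(\omega)-1|\le N|\omega|^{2n_0},\qquad
|\widetilde\chi(\omega+2\pi y)|\le N|\omega|^{2n_0}\prod_{j=1}^d(1+|y_j|)^{-2n_0}.
\end{equation}
For $v\in\ell_2(\bG_h)$ put
\begin{equation}\label{eq:coll}
Jv(x)=\sum_{y\in\bZ^d}v(hy)\chi(x/h-y),\qquad A^h_tv=(A_tJv)|_{\bG_h},\qquad B^h_tv=(B_tJv)|_{\bG_h}.
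\end{equation}
These are difference operators with explicit weights. Indeed, with $c_y(z)=\chi(z/h-y)-\chi(-y)$ we have, for $x\in\bG_h$ and $|\gamma|\le2$,
\begin{gather*}
\partial^\gamma Jv(x)=h^{-|\gamma|}\sum_y(\partial^\gamma\chi)(-y)\,v(x+hy),\qquad
\cI(z)Jv(x)=\sum_yc_y(z)\,v(x+hy),\\
IJv(x)=\sum_yv(x+hy)\int\big(c_y(z)-\mathbf 1_{|z|\le1}\,z\cdot\nabla c_y(0)\big)\pi_1(dz).
\end{gather*}
The first two sums have a bounded number of non-zero terms. The L\'evy measures are not truncated.

Next we discretise in time. Let $\cT$ be a positive integer with $\tau=T/\cT\le1$, and let $t_n=n\tau$. For $\mu>0$ define
$$
\eta=h^r+\tau^{k/2},\qquad
S=\big(1+(-\tau\Delta_h)^k\big)^{-1},\qquad
F=\big(1+\mu\tau\eta^2(1-\Delta_h)^{m+\theta-\nu}\big)^{-1}.
$$
Both operators are inverses of positive definite difference operators with constant coefficients, so they are diagonal in Fourier variables. They are the only implicit parts of the schemes.

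Set $v_0=F(\varphi|_{\bG_h})$. Given $v_{n-1}$, define on $[t_{n-1},t_n]\times\bG_h$
\begin{equation}\label{eq:scheme}
\begin{split}
Y^0_t&=v_{n-1},\\
Y^i_t&=v_{n-1}+S\int_{t_{n-1}}^t(A^h_sY^{i-1}_s+f_s)ds+S\int_{t_{n-1}}^t(B^h_sY^{i-1}_s+G_s)dM_s,\quad 1\le i\le k,\\
v_n&=FY^k_{t_n}.
\end{split}
\end{equation}
If the coefficients and free terms do not depend on time, then $v_n$ is a linear expression in iterated integrals of multiplicity at most $k$ with respect to $dt$, $dw$ and $q$. The case $k=2$ is a scheme of Milstein type.

We also consider the Euler scheme with sampled data. Here $k=1$, $\bar v_0=v_0$ and
\begin{equation}\label{eq:euler}
\bar v_n=F\Big(\bar v_{n-1}+\tau S\big(A^h_{t_{n-1}}\bar v_{n-1}+f_{t_{n-1}}\big)
+S\int_{t_{n-1}}^{t_n}\big(B^h_{t_{n-1}}\bar v_{n-1}+G_{t_{n-1}}\big)dM_s\Big).
\end{equation}
The next assumption is used for this scheme only.

\begin{assumption}\label{as:time}
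Let $l=\nu+1-\theta$. For all $s,t\le T$, $0\le i,j\le d$ and $|\gamma|\le l$,
$$
|\partial^\gamma(a^{ij}_t-a^{ij}_s)|^2+|\partial^\gamma(\sigma^i_t-\sigma^i_s)|^2_{\ell_2}\le K|t-s|,\qquad
\bE\|f_t-f_s\|_l^2+\bE\|G_t-G_s\|_l^2\le K|t-s| .
$$
\end{assumption}

For $\theta=1$ and $\nu=m-2$ it is implied by Assumptions 2.3 and 2.4 of \cite{DL}. We can now state the main results.

\begin{theorem}\label{th:main}
Let Assumptions \ref{as:coef}--\ref{as:data} hold. If $\theta=0$, let $\mu>0$ be arbitrary. If $\theta=1$, let $\mu\ge\mu_0$, where $\mu_0$ is a constant depending only on $d,m,K,\varkappa,\pi_1,\pi_2$. Then, for all $h,\tau\in(0,1]$, the scheme \eqref{eq:scheme} satisfies
$$
\bE\max_{0\le n\le\cT}\sup_{x\in\bG_h}|u_{t_n}(x)-v_n(x)|^2+\bE\max_{0\le n\le\cT}\|u_{t_n}-v_n\|^2_{\nu,h}\le N(h^{2r}+\tau^k)\kappa^2 .
$$
\end{theorem}

\begin{theorem}\label{th:euler}
Let Assumptions \ref{as:coef}--\ref{as:time} hold, and let $\mu$ be as in Theorem \ref{th:main}. Then, for all $h,\tau\in(0,1]$, the scheme \eqref{eq:euler} satisfies
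$$
\bE\max_{0\le n\le\cT}\sup_{x\in\bG_h}|u_{t_n}(x)-\bar v_n(x)|^2+\bE\max_{0\le n\le\cT}\|u_{t_n}-\bar v_n\|^2_{\nu,h}\le N(h^{2r}+\tau)(\kappa^2+1).
$$
\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorems 2.3 and 2.4]{DL} allow $\theta=1$, $\nu=m-2$ and $r=2$. Their bound $N(h^2+\tau)$ on the mean square error then becomes $N(h^4+\tau^2)$ for \eqref{eq:scheme} with $k=2$, and $N(h^4+\tau)$ for \eqref{eq:euler}.
\end{remark}

Translation invariance of the jumps is not needed.

\begin{assumption}\label{as:jump}
For $i=1,2$, $\zeta^i_t(x,z)$ is an $\bR^d$-valued predictable random field of class $C^{m+2}$ in $x$. It satisfies $|\zeta^i|\le K|z|$ for $|z|\le1$, and $|\partial^\gamma\zeta^i|\le K(|z|\wedge1)$ for $1\le|\gamma|\le m+2$. For each $s\in[0,1]$, the map $x\mapsto x+s\zeta^i_t(x,z)$ is a diffeomorphism of $\bR^d$ with Jacobian determinant at least $1/K$.
\end{assumption}

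\begin{theorem}\label{th:state}
Let $\theta=0$ and $\tilde a\ge0$, and let Assumptions \ref{as:coef}, \ref{as:data} and \ref{as:jump} hold. In \eqref{eq:main} and \eqref{eq:coll}, replace $\cI$ and $I$ by
\begin{gather*}
\cI_t(z)\phi(x)=\phi(x+\zeta^2_t(x,z))-\phi(x),\\
I_t\phi(x)=\sum_{i=1}^2\int\Big(\phi(x+\zeta^i_t(x,z))-\phi(x)-\mathbf 1_{|z|\le1}\,\zeta^i_t(x,z)\cdot\nabla\phi(x)\Big)\pi_i(dz).
\end{gather*}
Then the conclusions of Theorems \ref{th:exist} and \ref{th:main} remain true.
\end{theorem}

\begin{remark}
The integrals in the schemes are assumed to be evaluated exactly. We do not study the cost of simulating them, or the truncation of $\bG_h$ to a finite grid. The constant $\mu_0$ can be avoided by using the scheme for $\theta=0$, at the price of two more derivatives.
\end{remark}

\section{Test problems}

The two problems in this section are treated by exact calculation. We write $\hat\phi$ for the unitary Fourier transform and $\bT_h=[-\pi/h,\pi/h]^d$. Let $V_h$ be the space of $\phi\in H^0$ with $\hat\phi$ supported in $\bT_h$. By the sampling theorem, restriction to $\bG_h$ is an isometry from $V_h$ onto $\ell_2(\bG_h)$, and from now on we identify the two spaces. For $\phi\in H^\nu$, let $\Pi\phi$ be the element of $V_h$ that agrees with $\phi$ on $\bG_h$. Poisson's summation formula gives
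\begin{equation}\label{eq:alias}
\widehat{\Pi\phi}(\xi)=\sum_{y\in\bZ^d}\hat\phi(\xi+2\pi y/h),\qquad\xi\in\bT_h .
\end{equation}

\begin{example}
Consider the degenerate equation $du=\frac12u''dt+u'dw$ on $\bR$ with $\hat\varphi(\xi)=e^{-|\xi|}$. Apply \eqref{eq:euler} without $S$ and $F$, and with $\tau=\rho h^2$ for a fixed $\rho>0$. Since $2n_0\ge6$, the bounds \eqref{eq:SF} show that the symbol of $v\mapsto(\partial^lJv)|_{\bG_h}$ at $\xi=\omega/h$ is $h^{-l}((i\omega)^l+O(\omega^6))$ for $l=1,2$. So each step multiplies the second moment of this mode by
$$
(1-\rho\omega^2/2)^2+\rho\omega^2+O(\omega^6)=1+\rho^2\omega^4/4+O(\omega^6).
$$
This exceeds $1+\epsilon$, for some $\epsilon>0$, on an interval of $\omega$ that does not depend on $h$. By \eqref{eq:alias},
$$
\bE\|\bar v_\cT\|_0^2\ge c\,(1+\epsilon)^{T/(\rho h^2)}e^{-2\pi/h}\to\infty\qquad(h\to0).
$$
Hence, however small $\rho$ is, the parabolic step size restriction does not make the undamped scheme converge.
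\end{example}

\begin{proposition}\label{pr:sharp}
Let $\theta=1$ and consider $\partial_tu=\Delta u+f$. There is $c>0$, independent of $h$ and $\tau$, such that the following hold.
\begin{enumerate}
\item[(i)] Let $f=0$ and $\tau=h^2$, with $h$ small. There is $\varphi$ vanishing on $\bG_h$ such that $\|\varphi\|_m\le1$ and $\|u_\tau\|_{\nu,h}\ge ch^r$.
\item[(ii)] Let $\varphi=0$. There is $f$ vanishing at all $t_n$ such that $\|f_t\|_m\le1$, $\|f_t-f_s\|_m^2\le|t-s|$ and $\|u_T\|_{\ell_2(\bG_h)}\ge c\tau^{1/2}$.
\end{enumerate}
\end{proposition}

A method that reads $\varphi$ only on $\bG_h$ cannot distinguish $\varphi$ from $-\varphi$ in (i). Thus, for $\theta=1$, $k=r$ and $\tau=h^2$, no such method has a better rate in $\|\cdot\|_{\nu,h}$ than that of Theorem \ref{th:main}. In the same way, (ii) shows that the order in time in Theorem \ref{th:euler} is the best possible for methods that read $f$ only at the times $t_n$.

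\begin{proof}
Take a real function $\psi$ with $\|\psi\|_m=1$ and $\hat\psi$ supported in the unit ball.

(i) Put $\xi_0=\pi e_1/(2h)$ and $\varphi=c_1h^m\psi(x)(\cos\xi_0\cdot x-\cos5\xi_0\cdot x)$. This function vanishes on $\bG_h$, and $\|\varphi\|_m\le1$ for a suitable $c_1>0$ independent of $h$. For $|\xi-\xi_0|\le1$, formula \eqref{eq:alias} gives
$$
\widehat{\Pi u_\tau}(\xi)=\tfrac12c_1h^m\hat\psi(\xi-\xi_0)\big(e^{-h^2|\xi|^2}-e^{-h^2|\xi+4\xi_0|^2}\big).
$$
As $h\to0$, the last factor tends uniformly to $e^{-\pi^2/4}-e^{-25\pi^2/4}>0$. On the same set, the symbol of $\delta_{h,1}$ has modulus at least $1/h$ for small $h$. So $\|\delta_{h,1}^\nu u_\tau\|_{\ell_2(\bG_h)}\ge ch^{m-\nu}=ch^r$.

(ii) Put $f_t=\tau^{1/2}\operatorname{dist}(t/\tau,\bZ)\psi$. It has the stated bounds, $u_T\in V_h$, and $|\hat u_T|\ge\frac14Te^{-T}\tau^{1/2}|\hat\psi|$.
\end{proof}

\section{Auxiliary results}

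Assumptions \ref{as:coef}--\ref{as:data} are in force. In Lemmas \ref{le:op}--\ref{le:res}, the constants do not depend on $T$ or $\mu$. By Plancherel's theorem,
\begin{equation}\label{eq:dual}
|(\phi,\psi)_l|\le N\|\phi\|_{l+1}\|\psi\|_{l-1},\qquad l\ge1 .
\end{equation}
Apart from the existence theorem and Assumption \ref{as:time}, the first lemma contains all that we use about the operators.

\begin{lemma}\label{le:op}
For all $(\omega,t)$ and $\phi\in H^{l+2}$:
\begin{enumerate}
\item[(i)] if $0\le l\le m$, then $\|A\phi\|_l\le N\|\phi\|_{l+2}$ and $\|B\phi\|_l\le N\|\phi\|_{l+1}$;
\item[(ii)] if $0\le l\le m-\theta$, then $2(\phi,A\phi)_l+\|B\phi\|_l^2+\frac12\theta\varkappa\|\nabla\phi\|_l^2\le N\|\phi\|_l^2$;
\item[(iii)] if $0\le l\le m-\theta$, then $\|\phi+\cI(z)\phi\|_l\le N\|\phi\|_l$ and
$$
\sum_\varrho(\phi,\cN^\varrho\phi)_l^2+\int\big(\|\phi+\cI(z)\phi\|_l^2-\|\phi\|_l^2\big)^2\pi_2(dz)\le N\|\phi\|_l^4 .
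$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Leibniz' rule and, for $|z|\le1$, Taylor's formula. By density we may then assume $\phi\in C_c^\infty$.

We first show that, if $b$ and $\nabla b$ are bounded, then
\begin{equation}\label{eq:odd}
|(\partial^\gamma\phi,b\,\partial^{\gamma'}\phi)_0|\le N\|b\|_{C^1}\|\phi\|_l^2\qquad\text{for }|\gamma|\le l,\ |\gamma'|=l+1 .
\end{equation}
If $|\gamma|<l$, integrate by parts once. If $|\gamma|=l$, integrate by parts $2l+1$ times, moving alternately one derivative of $\partial^{\gamma'}$ to the first factor and one derivative of $\partial^\gamma$ to the second, until the factors are exchanged. Each step changes the sign and leaves a term with one derivative on $b$ and $l$ derivatives on each copy of $\phi$. The number of steps is odd, so $2(\partial^\gamma\phi,b\,\partial^{\gamma'}\phi)_0$ is a sum of such terms. This proves \eqref{eq:odd}. The same proof applies to $\ell_2$-valued $b$.

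Let $|\gamma|\le l$ and $\psi=\partial^\gamma\phi$. By Leibniz' rule and one integration by parts,
$$
2(\psi,\partial^\gamma\cL\phi)_0+\sum_\varrho\|\partial^\gamma\cN^\varrho\phi\|_0^2=-(\tilde a\nabla\psi,\nabla\psi)_0+\text{remainder}.
$$
The remainder is a sum of terms $(\partial^{\gamma_1}\phi,b\,\partial^{\gamma_2}\phi)_0$ with $|\gamma_1|\le l$, $|\gamma_2|\le l+1$ and $b$ bounded. When $|\gamma_2|=l+1$, the coefficient $b$ is a multiple of some $a^{ij}$, of a first derivative of some $a^{ij}$, or of $(\sigma^i,\partial^{\gamma'}\sigma^j)_{\ell_2}$ with $|\gamma'|\le l$. In each case $\nabla b$ is bounded. So the remainder is at most $N\|\phi\|_l^2$ by \eqref{eq:odd}.

The non-local operators commute with $\partial^\gamma$, and
$$
2(\psi,I\psi)_0+\int\|\cI(z)\psi\|_0^2\,\pi_2(dz)=-\int\Xi(\xi)|\hat\psi(\xi)|^2d\xi .
$$
For $\theta=0$, (ii) now follows from Assumption \ref{as:par}. For $\theta=1$, choose $\delta>0$ such that $\int_{|z|\le\delta}|z|^2\pi_2(dz)\le\varkappa/2$, and use
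\begin{equation}\label{eq:Xi}
\Xi(\xi)\ge-\tfrac12\varkappa|\xi|^2-4\pi_2(\{|z|>\delta\}).
\end{equation}
In (iii), the sum is bounded by Leibniz' rule and the $\ell_2$-valued form of \eqref{eq:odd}. The other claims hold because translations are isometries of $H^l$.
\end{proof}

Suppose that $de=(Ae+\alpha)dt+(Be+\beta)dM$ in $H^l$. It\^o's formula gives
\begin{equation}\label{eq:ito}
d\|e_t\|_l^2=\cE_l(e_t,\alpha_t,\beta_t)dt+d\fm_t,\qquad
\cE_l(\phi,\alpha,\beta):=2(\phi,A\phi+\alpha)_l+\|B\phi+\beta\|_l^2,
\end{equation}
where $\fm_0=0$ and
\begin{equation}\label{eq:mart}
d\fm_t=2\sum_\varrho(e_t,\cN^\varrho_te_t+\beta^\varrho_t)_l\,dw^\varrho_t
+\int\big(\|e_{t-}+\cI(z)e_{t-}+\beta_t(z)\|_l^2-\|e_{t-}\|_l^2\big)q(dt,dz).
\end{equation}

\begin{lemma}\label{le:energy}
Let $1\le l\le m-\theta$ and $\epsilon\in(0,1]$. Then
\begin{align}
\cE_l(\phi,\alpha,\beta)&\le N\|\phi\|_l^2+N\big(\|\alpha\|_{l-1}^2+\|\beta\|_l^2\big)&&\text{if }\theta=1,\label{eq:E1}\\
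\cE_l(\phi,\alpha,\beta)&\le N\epsilon^{-1}\|\phi\|_l^2+\epsilon\big(\|\alpha\|_l^2+\|\beta\|_{l+1}^2\big)+\|\beta\|_l^2&&\text{if }\theta=0.\label{eq:E0}
\end{align}
Moreover, let $e$ be any adapted c\`adl\`ag $H^l$-valued process that lies in $H^{l+1}$ for almost all $(\omega,t)$, let $\beta$ be predictable, and define $\fm$ by \eqref{eq:mart}. Then
\begin{equation}\label{eq:davis}
\bE\sup_{t\le T}|\fm_t|\le\tfrac12\bE\sup_{t\le T}\|e_t\|_l^2+N\bE\int_0^T\big(\|e_t\|_l^2+\|\beta_t\|_l^2\big)dt
\end{equation}
whenever the right-hand side is finite, and in that case $\fm$ is a martingale.
\end{lemma}

\begin{proof}
In view of Lemma \ref{le:op}(ii), we need to bound $2(\phi,\alpha)_l+2(B\phi,\beta)_l$. By \eqref{eq:dual} and Lemma \ref{le:op}(i), it is bounded by each of
$$
N\|\phi\|_{l+1}(\|\alpha\|_{l-1}+\|\beta\|_l)\qquad\text{and}\qquad N\|\phi\|_l(\|\alpha\|_l+\|\beta\|_{l+1}).
$$
Young's inequality gives \eqref{eq:E1} and \eqref{eq:E0}.

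The integrand against $q$ in \eqref{eq:mart} equals
$$
\big(\|e+\cI(z)e\|_l^2-\|e\|_l^2\big)+2(e+\cI(z)e,\beta(z))_l+\|\beta(z)\|_l^2 .
$$
The integral of the last term has expected total variation at most $2\bE\int_0^T\|\beta_t\|_l^2dt$. By Lemma \ref{le:op}(iii), the rest of $\fm$ has predictable quadratic variation at most $N\sup_t\|e_t\|_l^2\int_0^T(\|e_t\|_l^2+\|\beta_t\|_l^2)dt$. Davis' and Young's inequalities give \eqref{eq:davis}.
\end{proof}

We turn to the discrete operators. Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $Q=S\Pi$. The symbol of $-\Delta_h$ is $\lambda(\xi)=4h^{-2}\sum_j\sin^2(h\xi_j/2)$, and
\begin{equation}\label{eq:symbol}
4\pi^{-2}|\xi|^2\le\lambda(\xi)\le|\xi|^2\qquad\text{on }\bT_h .
\end{equation}

\begin{lemma}\label{le:approx}
Let $0\le l'\le l\le m+1$. Then
\begin{align}
\|Jv-v\|_{l'}&\le Nh^{l-l'}\|v\|_l&&\text{for }v\in V_h,\label{eq:J}\\
\|\Pi\phi-\phi\|_{l'}&\le Nh^{l-l'}\|\phi\|_l&&\text{if }l\ge\nu,\label{eq:Pi}\\
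\|Q\phi\|_{l+i}&\le N\tau^{-i/2}\|\phi\|_l&&\text{if }l\ge\nu\text{ and }i\in\{0,1,2\},\label{eq:Q1}\\
\|Q\phi-\phi\|_l&\le N\eta\|\phi\|_{l+r}&&\text{if }\nu\le l+r\le m+1.\label{eq:Q2}
\end{align}
The last three estimates also hold for $\phi$ in the corresponding spaces $H^{\cdot}(U)$.
\end{lemma}

\begin{proof}
For $\xi\in\bT_h$ and $y\in\bZ^d$ we have $\widehat{Jv}(\xi+2\pi y/h)=\widetilde\chi(h\xi+2\pi y)\hat v(\xi)$ and $\langle\xi+2\pi y/h\rangle\le N\langle y\rangle/h$. By \eqref{eq:SF},
$$
\|Jv-v\|_{l'}^2\le Nh^{-2l'}\sum_y\langle y\rangle^{2l'}\prod_j(1+|y_j|)^{-4n_0}\int_{\bT_h}|h\xi|^{4n_0}|\hat v|^2d\xi .
$$
The sum converges since $l'\le2n_0-1$, and $|h\xi|^{4n_0}\le N|h\xi|^{2l}$ on $\bT_h$. This proves \eqref{eq:J}.

Let $l\ge\nu>d/2$. On $\bT_h$ we have $\sum_{y\ne0}|\xi+2\pi y/h|^{-2l}\le Nh^{2l}$. So \eqref{eq:alias} and the Cauchy--Schwarz inequality give
$$
|\widehat{\Pi\phi}(\xi)-\hat\phi(\xi)|^2\le Nh^{2l}\sum_{y\ne0}|\xi+2\pi y/h|^{2l}|\hat\phi(\xi+2\pi y/h)|^2 .
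$$
Multiply by $\langle\xi\rangle^{2l'}\le Nh^{-2l'}$ and integrate over $\bT_h$. Outside $\bT_h$, use $\langle\xi\rangle^{2l'}\le Nh^{2(l-l')}\langle\xi\rangle^{2l}$. This proves \eqref{eq:Pi}, and shows that $\Pi$ is bounded on $H^l$ uniformly in $h$.

By \eqref{eq:symbol}, on $\bT_h$ the symbol of $S$ is at most $N(\tau^{1/2}\langle\xi\rangle)^{-i}$ for $i=0,1,2$, and the symbol of $1-S$ is at most $(\tau^{1/2}|\xi|)^k$. The first bound gives \eqref{eq:Q1}. The second gives \eqref{eq:Q2}, because $Q-1=(S-1)\Pi+(\Pi-1)$ and $k\le r$. For $H^{\cdot}(U)$, apply the estimates to each component.
\end{proof}

Since $m-1\ge\nu$, for $v\in V_h$ we have $SA^hv=QAJv$ and $SB^hv=QBJv$. All Sobolev norms are equivalent on $V_h$, so for fixed $h$ these operators are bounded on $V_h$, uniformly in $(\omega,t)$. Consequently the schemes are well defined. By Doob's inequality, the supremum in time of any Sobolev norm of $Y^i$ is square integrable.

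Fix $n\ge1$, and on $[t_{n-1},t_n]$ define the residuals
$$
\alpha=AY^k+f-Q(AJY^{k-1}+f),\qquad\beta=BY^k+G-Q(BJY^{k-1}+G).
$$
They are chosen so that $e=u-Y^k$ satisfies
\begin{equation}\label{eq:err}
de=(Ae+\alpha)dt+(Be+\beta)dM,\qquad e_{t_{n-1}}=u_{t_{n-1}}-v_{n-1}.
\end{equation}
Write
$$
\nn{X}_l^2=\bE\int_{t_{n-1}}^{t_n}\|X_t\|_l^2dt,\qquad d_n=\nn{f}^2_{m-\theta}+\nn{G}^2_{m+1-\theta},
$$
so that $\sum_nd_n\le\kappa^2$. The next lemma holds for any square integrable $\cF_{t_{n-1}}$-measurable starting value $v_{n-1}\in V_h$.

\begin{lemma}\label{le:res}
For $p\in\{\nu+1,\nu+2-\theta\}$,
\begin{equation}\label{eq:res}
\nn{\alpha}_{p-2}^2+\nn{\beta}_{p-1}^2\le N\eta^2\big(\tau\bE\|v_{n-1}\|^2_{p+r}+d_n\big).
\end{equation}
\end{lemma}

\begin{proof}
Note that $p+r\le m+\theta$. Put $\Theta=\nn{v_{n-1}}_{p+r}+\nn{f}_{p+r-2}+\nn{G}_{p+r-1}$; it suffices to bound $\nn{\alpha}_{p-2}$ and $\nn{\beta}_{p-1}$ by $N\eta\Theta$. Let
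$$
\Lambda(X,\Psi)_t=\int_{t_{n-1}}^tQX_s\,ds+\int_{t_{n-1}}^tQ\Psi_s\,dM_s .
$$
Jensen's inequality and It\^o's isometry give
\begin{equation}\label{eq:L0}
\nn{\Lambda(X,\Psi)}_l\le\tau\nn{QX}_l+\tau^{1/2}\nn{Q\Psi}_l .
\end{equation}
Combining this with \eqref{eq:Q1}, we obtain for $\nu+2\le l\le m+1$
\begin{equation}\label{eq:L1}
\nn{\Lambda(X,\Psi)}_l+\tau^{-1/2}\nn{\Lambda(X,\Psi)}_{l-1}\le N\big(\nn{X}_{l-2}+\nn{\Psi}_{l-1}\big).
\end{equation}
The differences $Z^i=Y^i-Y^{i-1}$ satisfy
$$
Z^1=\Lambda(AJv_{n-1}+f,\,BJv_{n-1}+G),\qquad Z^{i+1}=\Lambda(AJZ^i,\,BJZ^i).
$$
We use \eqref{eq:L1}, Lemma \ref{le:op}(i), and the boundedness of $J$ given by \eqref{eq:J}. Taking $l=p+r$ at every stage gives $\nn{Z^i}_{p+r}\le N\Theta$ for $i\le k$. Taking instead $l=p+r-i+1$ for $Z^i$ gives, by induction, $\nn{Z^i}_{p+r-i}\le N\tau^{i/2}\Theta$. This choice is allowed because $i\le k\le r$ implies $l\ge p+1\ge\nu+2$. Therefore
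$$
\nn{Y^{k-1}}_{p+r}\le N\Theta,\qquad\nn{Z^k}_p\le N\tau^{k/2}\Theta .
$$
Finally,
\begin{align*}
\alpha&=AZ^k+A(1-J)Y^{k-1}+(1-Q)(AJY^{k-1}+f),\\
\beta&=BZ^k+B(1-J)Y^{k-1}+(1-Q)(BJY^{k-1}+G).
\end{align*}
By Lemma \ref{le:op}(i), \eqref{eq:J} and \eqref{eq:Q2}, the three terms in each line are bounded in the required norm by $N\tau^{k/2}\Theta$, $Nh^r\Theta$ and $N\eta\Theta$, respectively.
\end{proof}

The right-hand side of \eqref{eq:res} contains a high norm of the numerical solution. The last lemma shows that $F$ controls this norm at an acceptable cost. Let
$$
D(\xi)=\mu\tau\eta^2(1+\lambda(\xi))^{m+\theta-\nu},\qquad
|\phi|_*^2=\sum_{|\gamma|\le\nu}\int_{\bT_h}\min(1,D(\xi))\,|\xi^\gamma\hat\phi(\xi)|^2d\xi .
$$

\begin{lemma}\label{le:damp}
There is $c_0=c_0(d,m)>0$ such that, for all $\phi\in H^\nu$ and $Y\in V_h$,
\begin{equation}\label{eq:damp}
\|\phi-FY\|_\nu^2+c_0\mu\tau\eta^2\|FY\|^2_{m+\theta}\le\|\phi-Y\|_\nu^2+|\phi|_*^2 .
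\end{equation}
Moreover, any solution $u$ satisfying \eqref{eq:apriori} has
\begin{equation}\label{eq:cost}
\sum_{n=0}^{\cT}\bE|u_{t_n}|_*^2\le N\eta^2\kappa^2 .
\end{equation}
\end{lemma}

\begin{proof}
For complex numbers $a,b$, for $D\ge0$ and $v=b/(1+D)$, expanding the squares gives
$$
|a-v|^2+D|v|^2=\frac1{1+D}|a-b|^2+\frac D{1+D}|a|^2 .
$$
Apply this with $a=\hat\phi(\xi)$ and $b=\hat Y(\xi)$ for $\xi\in\bT_h$. Outside $\bT_h$, both $\hat Y$ and $\widehat{FY}$ vanish. Integrating against $\sum_{|\gamma|\le\nu}\xi^{2\gamma}$ and using \eqref{eq:symbol}, we get \eqref{eq:damp}.

If $\theta=0$, then $|\phi|_*^2\le N\tau\eta^2\|\phi\|_m^2$, and \eqref{eq:cost} follows from \eqref{eq:apriori}.

Let $\theta=1$. In this case we control $\|u_t\|_{m+1}$ only after integration in time. We claim that
\begin{equation}\label{eq:star}
|\phi|_*^2\le N\eta^2\tau^{1-i}\|\phi\|^2_{m+1-i},\qquad i=0,1,2 .
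\end{equation}
Recall that $m=\nu+r$. If $\tau\langle\xi\rangle^2\le1$, then $D\le\mu\tau\eta^2\langle\xi\rangle^{2(r+1)}\le\mu\eta^2\tau^{1-i}\langle\xi\rangle^{2(r+1-i)}$. If $\tau\langle\xi\rangle^2>1$, then $1\le(\tau\langle\xi\rangle^2)^{r+1-i}\le\eta^2\tau^{1-i}\langle\xi\rangle^{2(r+1-i)}$, since $\tau^r\le\tau^k\le\eta^2$. This proves \eqref{eq:star}.

The term $n=0$ in \eqref{eq:cost} is covered by \eqref{eq:star} with $i=1$. For $n\ge1$ and $t\in(t_{n-1},t_n)$, write
$$
u_{t_n}=u_t+\int_t^{t_n}(Bu+G)\,dM+\int_t^{t_n}(Au+f)\,ds .
$$
Apply \eqref{eq:star} to the three terms with $i=0,1,2$, respectively. Then use It\^o's isometry and Jensen's inequality, and average over $t$. This gives
$$
\bE|u_{t_n}|_*^2\le N\eta^2\big(\nn{u}_{m+1}^2+\nn{Bu+G}_m^2+\nn{Au+f}_{m-1}^2\big)\le N\eta^2\big(\nn{u}_{m+1}^2+d_n\big).
$$
Summing over $n$ and using \eqref{eq:apriori} completes the proof.
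\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{th:exist}]
The difference of two solutions vanishes by \eqref{eq:ito} with $l=0$, Lemma \ref{le:op}(ii) and Gronwall's lemma. For $\theta=1$, existence and \eqref{eq:apriori} are given by \cite[Theorem 2.1]{DL}. So let $\theta=0$, in which case $m\ge4$.

We use the following linear case of the results of \cite{Gy82}. Let $V\subset H\subset V^*$ be a Gelfand triple of Hilbert spaces. Let the predictable operators $A:V\to V^*$ and $B:V\to H(U)$ be uniformly bounded, with $2\langle\phi,A\phi\rangle+\|B\phi\|_H^2+c\|\phi\|_V^2\le N\|\phi\|_H^2$ for some $c>0$. Then, for square integrable data, the equation has a solution that is c\`adl\`ag in $H$ and satisfies $\bE\sup_t\|u_t\|_H^2+\bE\int_0^T\|u_t\|_V^2dt<\infty$. It\^o's formula for $\|u_t\|_H^2$ holds by \cite{GK82}.

By \eqref{eq:dual}, the product $(\cdot,\cdot)_m$ extends to the duality of the triple $H^{m+1}\subset H^m\subset H^{m-1}$. Lemma \ref{le:op} and \eqref{eq:E0} with $l=m$ extend to $\phi\in H^{m+1}$ by continuity. Hence, for $\rho\in(0,1]$, the equation with $A+\rho\Delta$ in place of $A$ has a solution $u^\rho$ in this triple. The added term contributes $-2\rho\|\nabla u^\rho\|_m^2\le0$ to It\^o's formula. So \eqref{eq:E0} with $\epsilon=1$, Gronwall's lemma and \eqref{eq:davis} give
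$$
\bE\sup_{t\le T}\|u^\rho_t\|_m^2\le N\kappa^2
$$
uniformly in $\rho$. The difference $u^\rho-u^{\rho'}$ solves the equation in \eqref{eq:err} with zero initial value, $\alpha=\rho\Delta u^\rho-\rho'\Delta u^{\rho'}$ and $\beta=0$. The same argument with $l=m-2$ gives
$$
\bE\sup_{t\le T}\|u^\rho_t-u^{\rho'}_t\|_{m-2}^2\le N(\rho+\rho')^2\kappa^2 .
$$
Let $u$ be the limit as $\rho\to0$. Since $m-2\ge2$, we may pass to the limit in the equation in $H^0$. Estimate \eqref{eq:apriori} follows from Fatou's lemma and the lower semicontinuity of $\|\cdot\|_m$ on $H^{m-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:apriori} and Lemma \ref{le:op}(i), equations \eqref{eq:main} and \eqref{eq:err} hold in $H^\nu$, because $\nu+2\le m+\theta$. Define the finite numbers
$$
x_n=\bE\|u_{t_n}-v_n\|_\nu^2,\qquad y_n=c_0\mu\tau\eta^2\,\bE\|v_n\|^2_{m+\theta}.
$$

\emph{Step 1: one time step.} We show that on $[t_{n-1},t_n]$ there is a process $R_t\ge\|\beta_t\|_\nu^2$ such that
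\begin{gather}
\cE_\nu(e_t,\alpha_t,\beta_t)\le N\|e_t\|_\nu^2+R_t,\label{eq:R1}\\
\bE\int_{t_{n-1}}^{t_n}R_t\,dt\le\tfrac12y_{n-1}+N\tau x_{n-1}+N\eta^2(d_n+\tau\kappa^2).\label{eq:R2}
\end{gather}
Below, $N_1\ge1$ and $N_2$ do not depend on $\mu$, $\epsilon$ or $T$.

Let $\theta=1$. By \eqref{eq:E1}, inequality \eqref{eq:R1} holds with $R=N_1(\|\alpha\|_{\nu-1}^2+\|\beta\|_\nu^2)$. Lemma \ref{le:res} with $p=\nu+1$ gives
$$
\bE\int_{t_{n-1}}^{t_n}R_t\,dt\le N_2\eta^2\big(\tau\bE\|v_{n-1}\|_{m+1}^2+d_n\big).
$$
So \eqref{eq:R2} holds if $\mu\ge\mu_0:=2N_2/c_0$.

Let $\theta=0$. By \eqref{eq:E0}, inequality \eqref{eq:R1} holds with $R=\epsilon(\|\alpha\|_\nu^2+\|\beta\|_{\nu+1}^2)+\|\beta\|_\nu^2$ and a constant depending on $\epsilon$. Lemma \ref{le:res} with $p=\nu+2$ and $p=\nu+1$ gives
$$
\bE\int_{t_{n-1}}^{t_n}R_t\,dt\le N_2\eta^2\big(\epsilon\tau\bE\|v_{n-1}\|_m^2+\tau\bE\|v_{n-1}\|_{m-1}^2+d_n\big).
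$$
Choose $\epsilon=\min(1,c_0\mu/(4N_2))$. Then \eqref{eq:R2} follows from $\eta\le2$ and the inequalities
$$
\|v\|_{m-1}^2\le\epsilon\|v\|_m^2+N\|v\|_\nu^2,\qquad\bE\|v_{n-1}\|_\nu^2\le2x_{n-1}+N\kappa^2 .
$$

\emph{Step 2: second moments.} By \eqref{eq:ito}, \eqref{eq:R1} and Gronwall's lemma,
\begin{equation}\label{eq:local}
\sup_{t_{n-1}\le t\le t_n}\bE\|u_t-Y^k_t\|_\nu^2\le e^{N\tau}\Big(x_{n-1}+\bE\int_{t_{n-1}}^{t_n}R_t\,dt\Big).
\end{equation}
Apply \eqref{eq:damp} with $\phi=u_{t_n}$ and $Y=Y^k_{t_n}$, and put $X_n=x_n+\frac12y_n$. By \eqref{eq:local} and \eqref{eq:R2},
$$
X_n+\tfrac12y_n\le e^{N\tau}X_{n-1}+b_n,\qquad b_n:=N\eta^2(d_n+\tau\kappa^2)+\bE|u_{t_n}|_*^2 .
$$
By \eqref{eq:cost}, $\sum_nb_n\le N\eta^2\kappa^2$. Since $v_0=F\Pi\varphi$, estimates \eqref{eq:damp}, \eqref{eq:Pi} and \eqref{eq:cost} also give
$$
x_0+y_0\le\bE\|\varphi-\Pi\varphi\|_\nu^2+\bE|\varphi|_*^2\le N\eta^2\kappa^2 .
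$$
Multiplying the recursion by $e^{-Nn\tau}$ and summing, we find
$$
\max_nx_n+\sum_ny_n\le N\eta^2\kappa^2 .
$$
Define $e$ on $[0,T]$ by $e_t=u_t-Y^k_t$ on each $[t_{n-1},t_n)$ and $e_T=u_T-v_\cT$. Then $e$ is c\`adl\`ag and $e_{t_n}=u_{t_n}-v_n$ for all $n$. Returning to \eqref{eq:R2} and \eqref{eq:local}, we obtain
\begin{equation}\label{eq:int}
\bE\int_0^T\big(\|e_t\|_\nu^2+R_t\big)dt\le N\eta^2\kappa^2 .
\end{equation}

\emph{Step 3: the maximum in time.} Use \eqref{eq:ito} and \eqref{eq:R1} on each interval, and \eqref{eq:damp} at each $t_n$. Adding up, we have almost surely
$$
\sup_{t\le T}\|e_t\|_\nu^2\le\|\varphi-\Pi\varphi\|_\nu^2+\sum_{n=0}^\cT|u_{t_n}|_*^2+\int_0^T\big(N\|e_t\|_\nu^2+R_t\big)dt+\sup_{t\le T}|\fm_t| ,
$$
with $\fm$ given by \eqref{eq:mart} for $l=\nu$. The left-hand side has finite expectation, and $\|\beta\|_\nu^2\le R$. So \eqref{eq:davis}, \eqref{eq:cost} and \eqref{eq:int} give
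$$
\bE\sup_{t\le T}\|e_t\|_\nu^2\le N\eta^2\kappa^2 .
$$
Sobolev's embedding gives $\sup_x|e_{t_n}(x)|\le N\|e_{t_n}\|_\nu$. The symbol of $\delta_{h,j}$ has modulus at most $|\xi_j|$, so $\|e_{t_n}\|_{\nu,h}\le\|\Pi e_{t_n}\|_\nu\le N\|e_{t_n}\|_\nu$ by \eqref{eq:Pi}. Since $\eta^2\le2(h^{2r}+\tau^k)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:euler}]
Let $Y^1,\alpha,\beta$ be as in Section 4, with $k=1$ and starting value $\bar v_{n-1}$. On $[t_{n-1},t_n]$ put
$$
X_t=(A_{t_{n-1}}-A_t)J\bar v_{n-1}+f_{t_{n-1}}-f_t,\qquad
\Psi_t=(B_{t_{n-1}}-B_t)J\bar v_{n-1}+G_{t_{n-1}}-G_t,
$$
and $\bar Y=Y^1+\Lambda(X,\Psi)$. Then $\bar v_n=F\bar Y_{t_n}$. The error $u-\bar Y$ satisfies \eqref{eq:err} with the residuals
$$
\bar\alpha=\alpha+A\Lambda(X,\Psi)-QX,\qquad\bar\beta=\beta+B\Lambda(X,\Psi)-Q\Psi .
$$
Let $p\in\{\nu+1,\nu+2-\theta\}$, so that $p-2\le\nu\le p-1\le\nu+1-\theta$. By \eqref{eq:L0}, \eqref{eq:Q1} and Assumption \ref{as:time},
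\begin{align*}
\nn{\Lambda(X,\Psi)}_p+\nn{QX}_{p-2}+\nn{Q\Psi}_{p-1}&\le N\big(\nn{X}_\nu+\nn{\Psi}_{p-1}\big)\\
&\le N\tau^{1/2}\big(\nn{\bar v_{n-1}}_{\nu+2}+\tau^{1/2}\big).
\end{align*}
Since $\tau^{1/2}\le\eta$ and $\nu+2\le p+r$, estimate \eqref{eq:res} holds for $\bar\alpha,\bar\beta$ with $d_n+\tau$ in place of $d_n$. Its constant is again independent of $\mu$ and $T$. We take $\mu_0$ large enough for both schemes. The proof of Theorem \ref{th:main} now applies, with $\kappa^2+T$ in place of $\kappa^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:state}]
For $\theta=0$, the proofs of Theorems \ref{th:exist} and \ref{th:main} use the operators only through Lemma \ref{le:op}. Its proof covers $\cL$ and $\cN$, since $\tilde a\ge0$. It remains to treat the non-local terms; estimates of this kind appear in \cite{Da14,LM}.

Fix $i,\omega,t,z$, write $\zeta=\zeta^i_t(\cdot,z)$, and put $T_s\phi=\phi(\cdot+s\zeta)$. The chain rule and a change of variables give $\|T_s\phi\|_l\le N\|\phi\|_l$ for $l\le m+2$ and $s\in[0,1]$. This handles the region $|z|>1$, which has finite measure. For $|z|\le1$, part (i) of the lemma follows from
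$$
T_1\phi-\phi=\int_0^1\zeta\cdot T_s\nabla\phi\,ds,\qquad
T_1\phi-\phi-\zeta\cdot\nabla\phi=\int_0^1(1-s)\sum_{j,j'}\zeta_j\zeta_{j'}T_s\partial_{jj'}\phi\,ds .
$$
Now let $|z|\le1$, $l\le m$, $\phi\in C_c^\infty$ and $\Phi(s)=\|T_s\phi\|_l^2$. Let $X(s,\cdot)$ be the inverse of $x\mapsto x+s\zeta(x)$. Then
$$
\Phi(s)=\sum_{|\gamma|,|\gamma'|\le l}\int b_{\gamma\gamma'}(s,X(s,y))\,\partial^\gamma\phi(y)\,\partial^{\gamma'}\phi(y)\,dy,
$$
where $b_{\gamma\gamma'}(s,x)$ is a polynomial in the derivatives of $s\zeta(x)$ of orders $1,\ldots,l$, divided by $\det(\mathrm{Id}+s\nabla\zeta(x))$. We have $\partial_sX=-((\mathrm{Id}+s\nabla\zeta)^{-1}\zeta)(X)$. Hence each differentiation of $b_{\gamma\gamma'}(s,X(s,y))$ in $s$ produces a factor bounded by $N|z|$ and uses at most one more derivative of $\zeta$. It follows that
$$
|\Phi'(s)|\le N|z|\,\|\phi\|_l^2,\qquad|\Phi''(s)|\le N|z|^2\|\phi\|_l^2 .
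$$
The first bound gives part (iii). Since $\Phi'(0)=2(\phi,\zeta\cdot\nabla\phi)_l$, the second gives
$$
2(\phi,T_1\phi-\phi-\zeta\cdot\nabla\phi)_l+\|T_1\phi-\phi\|_l^2=\Phi(1)-\Phi(0)-\Phi'(0)\le N|z|^2\|\phi\|_l^2 .
$$
Integrate this against $\pi_i$ over $|z|\le1$, and for $i=1$ discard the non-negative term $\|T_1\phi-\phi\|_l^2$. This proves part (ii).
\end{proof}

\end{document}
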